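\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cl}[theorem]{Claim}

\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\Gn{{\mathcal G}(n)}
\def\Gnp{{\mathcal G}(n,p)}
\def\rmin{{f_{\min}}}
\def\rmax{{f_{\max}}}
\def\ravg{{f_{\rm avg}}}
\def\fKn{{f_{\rm Kneser}}}
\def\fPra{{f_{\rm Pra}}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Minimum difference representations and Prague dimension of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a {\em $k$-min-difference representation} the vertices of a graph $G$ receive finite sets, and two vertices are adjacent exactly when each of their sets has at least $k$ elements outside the other. Let $\rmin(G)$ be the least possible $k$. F\"uredi and Kantor asked how large $\rmin$ can be on $n$ vertices, and whether it is always $o(n)$. We prove that
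\[ \left(\frac12-o(1)\right)\frac{n}{\log_2 n}\le \max_{|V(G)|=n}\rmin(G)\le (3+o(1))\frac{n}{\log_2 n}. \]

The method also applies to the Kneser rank and the Prague dimension. For all $2\le m\le n$ their maximum over the $n$-vertex graphs of clique number at most $m$ has order $n\log(2+m/\log n)/\log n$. Hence the bounds of Frieze--Reed, F\"uredi--Kantor and Guo--Patton--Warnke on the clique cover number, the Kneser rank and the Prague dimension of dense random graphs hold for every Ramsey graph. Finally, in every infinite hereditary class the largest Prague dimension is $n+O(1)$, or $O(n^{1-\eps})$, or $(1-1/r+o(1))\,n/(2\log_2 n)$, where $r\ge2$ is the coloring number of the class.
\end{abstract}

\section{Minimum difference representations}

We consider ways of describing a graph by finite sets $A_v$, one for each vertex, so that adjacency depends only on how much two sets differ. The set of graphs on $[n]=\{1,\dots,n\}$ is denoted by $\Gn$, the complement of $G$ by $\overline G$, and all logarithms are to base $2$. The following notion is due to Boros, Gurvich and Meshulam~\cite{BGM}.

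\begin{definition}
Let $k$ be a positive integer. The sets $(A_v: v\in V(G))$ form a {\em $k$-min-difference representation} of $G$ if for all distinct vertices $u,v$
\[ uv\in E(G)\quad\Leftrightarrow\quad \min\{|A_u\setminus A_v|,|A_v\setminus A_u|\}\ge k. \]
The least $k$ admitting such sets is $\rmin(G)$. Replacing the minimum of the two differences by their average or their maximum defines $\ravg(G)$ and $\rmax(G)$.
\end{definition}

Balogh and Prince~\cite{BP} showed that $\rmin$ is unbounded. F\"uredi and Kantor~\cite{FK} proved that it has order $n/\log n$ for almost all bipartite graphs, and that it is $O(n/\log n)$ for almost all graphs. For an arbitrary graph they had only a linear upper bound. Their paper ends by asking for the maximum of $\rmin$ on $\Gn$, and whether $\rmin$, $\ravg$ and $\rmax$ are always $o(n)$. Our first result gives the order of this maximum.

\begin{theorem}\label{th:min}
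As $n\to\infty$,
\[ \left(\frac12-o(1)\right)\frac{n}{\log n}\le \max_{G\in\Gn}\rmin(G)\le (3+o(1))\frac{n}{\log n}. \]
\end{theorem}

The other two parameters behave differently. A simple example in Section~\ref{s:maxavg} shows that $\ravg$ and $\rmax$ can be linear in $n$.

\section{Kneser rank and Prague dimension}

The {\em Kneser rank} $\fKn(G)$ is the least $k\ge1$ for which the vertices can be given distinct $k$-element sets so that the edges are exactly the disjoint pairs. The {\em Prague dimension} $\fPra(G)$ is the least $k\ge1$ for which the vertices can be given distinct vectors in $\mathbb N^k$ so that the edges are exactly the pairs differing in every coordinate. See~\cite{HPW} and~\cite{LNP} for these notions. A vector $(a_1,\dots,a_k)$ can be read as the set $\{(i,a_i):i\in[k]\}$, and two $k$-sets are disjoint if and only if their differences have size $k$. Therefore
\begin{equation}\label{eq:chain}
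 \rmin(G),\ \ravg(G),\ \rmax(G)\ \le\ \fKn(G)\ \le\ \fPra(G).
\end{equation}

Let $\theta_1(G)$ be the least number of cliques covering the edges of $G$. For the random graph $G\in\Gnp$ with constant $p$, Frieze and Reed~\cite{FR} proved that $\theta_1(G)=\Theta(n^2/\log^2n)$ with high probability. From this F\"uredi and Kantor deduced $\fKn(G)=\Theta(n/\log n)$, and they conjectured the same for $\fPra(G)$. The conjecture was proved by Guo, Patton and Warnke~\cite{GPW}, who also treated clique partitions and small $p$; see also Joos and Mattos~\cite{JM}. The proofs in~\cite{FR} and~\cite{GPW} are semi-random and depend on accurate counts of cliques. We show that the three upper bounds need no randomness at all.

There is one obvious obstruction to a small Kneser rank. Let $K_m\cup K_1$ be a clique on $m$ vertices together with an isolated vertex. The set of the isolated vertex has to meet $m$ disjoint sets, so $\fKn(K_m\cup K_1)\ge m$.

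\begin{theorem}\label{th:omega}
There are absolute constants $c_1,c_2>0$ such that the following holds for all $2\le m\le n$. If $G\in\Gn$ has no induced $K_{m+1}\cup K_1$, in particular if its clique number is at most $m$, then
\[ \fPra(G)\le c_2\,\frac{n}{\log n}\,\log\left(2+\frac m{\log n}\right). \]
On the other hand, some $G\in\Gn$ of clique number at most $m$ satisfies
\[ \fKn(G)\ge c_1\,\frac{n}{\log n}\,\log\left(2+\frac m{\log n}\right). \]
\end{theorem}

A graph on $n$ vertices is {\em $C$-Ramsey} if all its cliques and independent sets have size at most $C\log n$. For constant $0<p<1$ the random graph has this property with high probability, for a suitable $C=C(p)$.

\begin{corollary}\label{co:ramsey}
For fixed $C$ and large $n$, every $C$-Ramsey graph $G\in\Gn$ satisfies
\[ \fKn(G),\ \fPra(G)=\Theta\left(\frac n{\log n}\right)\qquad\text{and}\qquad \theta_1(G)=\Theta\left(\frac{n^2}{\log^2n}\right). \]
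\end{corollary}

For a fixed class of graphs we can also find the leading constant. A class $\cP$ is {\em hereditary} if it is closed under isomorphism and under taking induced subgraphs. We always assume that it has arbitrarily large members, and we put $\cP_n=\cP\cap\Gn$. Let $\cH(r,i)$ consist of the graphs whose vertex set splits into $i$ cliques and $r-i$ independent sets, possibly empty. The {\em coloring number} of $\cP$ is the largest $r$ such that $\cH(r,i)\subseteq\cP$ for some $0\le i\le r$. It is at least $1$ by Ramsey's theorem, and it is finite unless $\cP$ contains every graph.

\begin{theorem}\label{th:her}
Let $\cP$ be a hereditary class with coloring number $r$. Let $f$ be $\fKn$ or $\fPra$, and let $f(\cP,n)$ be the maximum of $f$ on $\cP_n$.
\begin{enumerate}
\item[{\rm(i)}] If $K_m\cup K_1\in\cP$ for every $m$, then $f(\cP,n)=n+O(1)$.
\item[{\rm(ii)}] Otherwise, if $r\ge2$, then
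\[ f(\cP,n)=\left(1-\frac1r+o(1)\right)\frac n{2\log n}. \]
\item[{\rm(iii)}] In the remaining case $f(\cP,n)=O(n^{1-\eps})$ for some $\eps=\eps(\cP)>0$.
\end{enumerate}
\end{theorem}

By the theorem of Alekseev~\cite{Al} and Bollob\'as and Thomason~\cite{BT}, the value in (ii) is asymptotic to $\log|\cP_n|/(n\log n)$. This is the lower bound given by counting. For $\rmin$ the exceptional case (i) disappears.

\begin{theorem}\label{th:hermin}
If $\cP$ is hereditary with finite coloring number $r$, then
\[ \max_{G\in\cP_n}\rmin(G)\le\left(1-\frac1r+o(1)\right)\frac n{2\log n}. \]
Equality holds if $\cP$ contains all $r$-partite graphs.
\end{theorem}

For example, the maximum of $\rmin$ over perfect graphs is $(1/4+o(1))n/\log n$. We also get a statement of Erd\H os--Stone type.

\begin{corollary}\label{co:ES}
Let $F$ be a fixed graph of chromatic number $r+1\ge3$. Each of the five parameters in~\eqref{eq:chain} has maximum $(1-1/r+o(1))\,n/(2\log n)$ over the $n$-vertex graphs without a subgraph $F$. Almost all $r$-partite graphs with a given balanced partition attain this value.
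\end{corollary}

Our starting point is Lupanov's idea~\cite{Lu} of sorting vertices by their neighborhoods in a block of logarithmic size. Erd\H os and Pyber~\cite{EP} proved that every graph splits into complete bipartite graphs with each vertex in $O(n/\log n)$ of them. Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux~\cite{KPSS} found the best constant there, along with versions depending on the density.

The earlier result closest to Theorem~\ref{th:omega} is due to Javadi, Maleki and Omoomi~\cite{JMO}. It gives the case $m=2$ for the Kneser rank, even with $n$ replaced by the maximum degree of $\overline G$. They apply the Erd\H os--Pyber theorem between cliques of polynomial size in $\overline G$. With cliques of logarithmic size that would save only a factor $\log\log n$. We use Ramsey's theorem a second time, after the sorting. Ramsey partitions were also used for clique covers by Nguyen, Scott, Seymour and Thomass\'e~\cite{NSST}. The use of the regularity lemma in Section~\ref{s:her} follows the work of Bonamy, Esperet, Groenland and Scott~\cite{BEGS} on adjacency labels.

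\section{Representing an arbitrary graph}

\subsection{Clique covers of the complement}

A clique cover of $\overline G$ is a family of independent sets of $G$ such that every non-edge lies in one of them. Its {\em thickness} is the largest number of members through one vertex, and $\theta_0(\overline G)$ is the least possible thickness. Give each vertex the members containing it, and pad with private elements. This shows
\begin{equation}\label{eq:thick}
 \fKn(G)\le\theta_0(\overline G)+1.
\end{equation}
We use the Erd\H os--Szekeres bound in the following form: among any $\binom{m+s}{s}$ vertices there is a clique of size $m+1$ or an independent set of size $s$.

\begin{lemma}\label{l:cover}
Suppose that any $R$ vertices of $G\in\Gn$ include an independent set of size $s$, and put $K=n/s+2^{s+1}R$. Then $\overline G$ has a clique cover of thickness at most $K$ with at most $K^2$ members.
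\end{lemma}

\begin{proof}
Every set of vertices can be partitioned greedily into independent $s$-sets and fewer than $R$ singletons. Let $B_1,\dots,B_t$ be such a partition of $V(G)$, and put $W_j=B_{j+1}\cup\dots\cup B_t$. Then
\begin{equation}\label{eq:j}
 j\le\frac{n-|W_j|}s+R\qquad(1\le j\le t).
\end{equation}

For each $j$ sort the vertices of $W_j$ into at most $2^s$ classes according to their neighborhoods in $B_j$. Partition every class greedily as above. This splits $W_j$ into at most $|W_j|/s+2^sR$ independent sets $Y$. All vertices of such a $Y$ have the same set $X(Y)$ of non-neighbors in $B_j$, so $X(Y)\cup Y$ is independent. The sets $X(Y)\cup Y$ cover all non-edges between $B_j$ and $W_j$. Taking them for all $j$, together with the sets $B_j$, we obtain a clique cover of $\overline G$.

A vertex of $B_j$ lies in one set from each step $i<j$, in $B_j$ itself, and in at most $|W_j|/s+2^sR$ sets from step $j$. By~\eqref{eq:j} the total is at most $K$. The number of members is at most $t(1+n/s+2^sR)\le K^2$.
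\end{proof}

\subsection{Adding a clique}

Large cliques, which Lemma~\ref{l:cover} cannot handle, cost very little in a min-difference representation.

\begin{lemma}\label{l:clique}
If $Q$ is a clique of $G$, then $\rmin(G)\le\rmin(G-Q)+1$.
\end{lemma}

\begin{proof}
Put $U=V(G)\setminus Q$, and let $(A_u:u\in U)$ be a $k$-min-difference representation of $G-Q$ on a ground set $S$. Take a new element $x_u$ for each $u\in U$, a set $Z$ of $k$ new elements, and a set $Z_v$ of $k+1$ new elements for each $v\in Q$. All new elements are distinct. Define
\[ A'_u=A_u\cup Z\cup\{x_u\}\quad(u\in U), \]
\[ A'_v=S\cup Z_v\cup\{x_u:u\in U,\ uv\notin E(G)\}\quad(v\in Q). \]
For two vertices of $U$ both differences have grown by exactly one. For two vertices of $Q$ both differences have size at least $k+1$. If $u\in U$ and $v\in Q$, then $|A'_v\setminus A'_u|\ge k+1$, while $|A'_u\setminus A'_v|$ is $k+1$ if $uv$ is an edge and $k$ if it is not. So we have a $(k+1)$-min-difference representation of $G$.
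\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:min}]
Let $s=\lfloor(\log n-2\log\log n)/3\rfloor$. Delete cliques of size $s$ from $G$ one after the other, until the remaining graph $G'$ has none. Let $n'$ be its number of vertices. Any $4^s$ vertices of $G'$ include an independent $s$-set. By Lemma~\ref{l:cover}, \eqref{eq:chain} and~\eqref{eq:thick} we have $\rmin(G')\le n'/s+2\cdot8^s+1$. Putting back the $(n-n')/s$ cliques with Lemma~\ref{l:clique} gives
\[ \rmin(G)\le\frac ns+2\cdot 8^s+1=(3+o(1))\frac n{\log n}.\qedhere \]
\end{proof}

\section{Covering the non-edges by colorings}

A {\em layer} is a family of pairwise disjoint independent sets of $G$. Let $\theta'_0(\overline G)$ be the least number of layers whose members cover all non-edges of $G$. After adding singletons, a layer becomes a proper coloring, which can serve as a coordinate. One more coordinate makes the vectors distinct. Since the edges of $K_n$ split into at most $n$ matchings, we have
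\begin{equation}\label{eq:layers}
 \fPra(G)\le\theta'_0(\overline G)+1\le n+1.
\end{equation}
Note that layers on disjoint vertex sets can be merged into a single layer.

Call $G$ {\em $(R,L)$-rich} if, for every vertex $x$, any $R$ non-neighbors of $x$ include an independent set of size $L$. (A vertex does not count as its own non-neighbor.) The property passes to induced subgraphs and to smaller values of $L$. By the Erd\H os--Szekeres bound,
\begin{equation}\label{eq:rich}
 \text{a graph with no induced $K_{m+1}\cup K_1$ is $\left(\tbinom{m+L}L,L\right)$-rich for every $L$.}
\end{equation}

\subsection{A scheduling lemma}

Fix some pairwise disjoint independent sets of $G$, called {\em blocks}. A {\em request} of the vertex $v$ to the block $B$ is a pair $(v,X)$, where $v$ lies in no block and $X\subseteq B$ is a nonempty set of non-neighbors of $v$. A layer {\em serves} the request if one of its members contains $X\cup\{v\}$.

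\begin{lemma}\label{l:sched}
Let $G$ be $(R,L)$-rich. Consider a set of requests in which every vertex makes at most $d$ requests, every block receives at most $w$ requests, and at most $P$ different subsets of any one block are requested $(w,P\ge1)$. Then all requests can be served by at most
\[ d+\frac wL+PR\log w \]
layers.
\end{lemma}

\begin{proof}
Put $\tau=PR$ and give every request weight $1$. We build one layer in each round, visiting the blocks one at a time. When $B$ is visited, its {\em candidates} are the requests $(v,X)$ to $B$ that are not yet marked as served and whose vertex $v$ is not yet used in the current layer. If there are none, we do nothing. Otherwise there are two cases.

If there are at least $\tau$ candidates, then $R$ of them have the same set $X$. Their vertices are distinct, and they are non-neighbors of any $x\in X$. So $L$ of them form an independent set $Y$. We add the independent set $X\cup Y$ to the layer and mark these $L$ requests.

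If there are fewer than $\tau$ candidates, we choose one of largest weight, say $(v,X)$. We add $X\cup\{v\}$ to the layer and mark this request. The weights of the other candidates are multiplied by $1+1/\tau$.

The sets added in one round are pairwise disjoint. In the second case the other candidates together gain at most the weight of the chosen one. Hence the total weight of the unmarked requests to $B$ never exceeds $w$. Since $\log(1+1/\tau)\ge1/\tau$, no weight is multiplied more than $\tau\log w$ times.

Now fix a request $(v,X)$ to $B$. In every round at the end of which it is still unmarked, one of three things happens: another request of $v$ is marked, or $L$ requests to $B$ are marked, or the weight of $(v,X)$ is multiplied. These events occur in at most $d-1$, $w/L$ and $\tau\log w$ rounds, respectively.
\end{proof}

Our blocks are always obtained in the same way. To {\em cut a set $U$ into $s$-blocks}, take a maximal family of disjoint independent $s$-sets in $U$, and make each remaining vertex a block by itself. In an $(R,s)$-rich graph every vertex has fewer than $R$ non-neighbors among these remaining vertices.

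\begin{lemma}\label{l:halving}
Let $G\in\Gn$ be $(R,s)$-rich, $n\ge2$. Suppose that the vertices of $G$ have at most $P$ different neighborhoods in any set of size at most $s$; one can always take $P=2^s$. Then
\[ \theta'_0(\overline G)\le\frac{4n}s+4PR\log^2n. \]
\end{lemma}

\begin{proof}
First let $U,W$ be disjoint sets of size at most $N$, where $1\le N\le n$. Cut $U$ into $s$-blocks. Let every $v\in W$ request from each block the set of all its non-neighbors there, if this set is nonempty. Apply Lemma~\ref{l:sched} with $L=s$, $d=N/s+R$ and $w=N$. The non-edges between $U$ and $W$ are covered by at most $2N/s+2PR\log n$ layers.

Label the vertices by distinct $0$-$1$ words of length $q=\lceil\log n\rceil$. Fix $i\in[q]$. For each word of length $i-1$, let $U$ and $W$ consist of the vertices whose labels continue it with $0$ and with $1$. These sets have size at most $2^{q-i}$, and different words give disjoint sets, so the corresponding layers can be merged. Thus at most $2\cdot2^{q-i}/s+2PR\log n$ layers cover all non-edges whose labels first differ in place $i$. Sum over $i$, using $2^q\le2n$ and $q\le2\log n$.
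\end{proof}

\subsection{Graphs with given clique number}

We need the counting bound for Kneser ranks. A representation of rank at most $k$ can be padded to rank exactly $k$. For each element of its ground set list the vertices whose sets contain it. Concatenate the lists and mark their ends. The result has length $kn$ and determines the graph. So at most $(2n)^{kn}$ graphs in $\Gn$ have Kneser rank at most $k$. There are at least $2^{(1-1/r)\binom n2}$ members of $\cH(r,i)$ on $[n]$, hence
\begin{equation}\label{eq:count}
 \max\{\fKn(G):G\in\cH(r,i)\cap\Gn\}\ge\left(1-\frac1r\right)\frac{n-1}{2\log(2n)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:omega}]
By adjusting the constants we may assume that $n$ is large. Put $x=\log(2+m/\log n)\ge1$ and $\sigma=(\log n)/(20x)$. If $\sigma<1$, the upper bound follows from~\eqref{eq:layers}. Otherwise let $s=\lfloor\sigma\rfloor$ and $R=\binom{m+s}s$. We have $m/\sigma\le20x2^x$, so $2e(1+m/\sigma)\le2^7\cdot 4^x\le2^{9x}$. As $(1+m/y)^y$ increases with $y$,
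\begin{equation}\label{eq:sqrt}
 2^sR\le\bigl(2e(1+m/s)\bigr)^s\le\bigl(2e(1+m/\sigma)\bigr)^\sigma\le2^{9x\sigma}\le\sqrt n.
\end{equation}
Now \eqref{eq:layers}, \eqref{eq:rich} and Lemma~\ref{l:halving} give
\[ \fPra(G)\le \frac{8n}{\sigma}+4\sqrt n\log^2n+1=O\left(\frac{nx}{\log n}\right). \]

For $m\le8\log n$ the lower bound follows from~\eqref{eq:count} applied to bipartite graphs. For larger $m$ put $p=(4\log n)/m<1/2$ and $a=\lceil4\log n/\log(1/p)\rceil$. Since $x/4\le\log(1/p)\le\log n$, we have $a\le(20\log n)/x$. Take a random graph on $n-1$ vertices in which the pairs are non-edges independently with probability $p$. The expected number of cliques of size $m+1$ and independent sets of size $a+1$ is at most
\[ \bigl(ne^{-pm/2}\bigr)^{m+1}+\bigl(np^{a/2}\bigr)^{a+1}<1. \]
Choose a graph with neither, and add an isolated vertex $v$. In a Kneser representation $A_v$ meets the other $n-1$ sets, and each of its elements lies in at most $a$ of them. So the rank is at least $(n-1)/a$.
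\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ramsey}]
The upper bound for $\fKn$ and $\fPra$ is Theorem~\ref{th:omega} with $m=\lceil C\log n\rceil$. With the same $m$, and with $s$ and $R$ as in~\eqref{eq:sqrt}, Lemma~\ref{l:cover} applied to $\overline G$ gives $\theta_1(G)=O(n^2/\log^2n)$.

By a theorem of Erd\H os and Szemer\'edi~\cite{ES}, a large $C$-Ramsey graph has at least $cn^2$ edges and at least $cn^2$ non-edges, where $c=c(C)>0$. A clique covers at most $(C\log n)^2$ edges, which bounds $\theta_1$ from below. Some vertex has at least $cn$ non-neighbors, so $\fKn(G)\ge cn/(C\log n)$.
\end{proof}

\section{Hereditary classes}\label{s:her}

Recall that a pair of disjoint vertex sets $(U,W)$ is {\em $\eps$-regular} if the edge density between any $U'\subseteq U$ and $W'\subseteq W$ with $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$ is within $\eps$ of the density of $(U,W)$. Besides Szemer\'edi's regularity lemma we need the following result of Alon, Balogh, Bollob\'as and Morris~\cite[Lemma~10]{ABBM}, in the form stated in~\cite{BEGS}.

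\begin{lemma}\label{l:ABBM}
For $\delta>0$ and positive integers $r,\ell$ there are $\eps>0$ and $n_0$ with the following property. Suppose that $G$ has $r+1$ disjoint sets of at least $n_0$ vertices each, any two of which form an $\eps$-regular pair with density in $[\delta,1-\delta]$. Then for some $i$ every member of $\cH(r+1,i)$ with at most $\ell$ vertices is an induced subgraph of $G$.
\end{lemma}

If $\cP$ has coloring number $r$, then it omits a member of each $\cH(r+1,i)$. Taking $\ell$ to be the largest order of these $r+2$ graphs, we see that no graph in $\cP$ contains $r+1$ sets as in Lemma~\ref{l:ABBM}.

\begin{lemma}\label{l:sharp}
Let $\cP$ be hereditary with finite coloring number $r$. Let $b=\lceil\log^2n\rceil$ and $R=R(n)=n^{o(1)}$. Then every $(R,b^2)$-rich graph $G\in\cP$ with at most $n$ vertices satisfies
\[ \fPra(G)\le\left(1-\frac1r+o(1)\right)\frac n{2\log n}. \]
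\end{lemma}

\begin{proof}
Fix $0<\delta<1/4$ and let $n$ be large. The constants in $O(\cdot)$ below do not depend on $\delta$. By~\eqref{eq:layers} we may assume that $G$ has at least $\sqrt n$ vertices. Choose $\eps\le\delta$ by Lemma~\ref{l:ABBM}, with $\ell$ as above. The regularity lemma gives a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps t^2$ pairs $(V_i,V_j)$, $1\le i<j\le t$, are $\eps$-regular. Here $t\ge1/\delta$, and $t$ is bounded independently of $n$.

For distinct $i,j\in[t]$ call $ij$ {\em grey} if $(V_i,V_j)$ is $\eps$-regular with density in $[\delta,1-\delta]$, and {\em dense} if its density exceeds $1-\delta$. Call all other pairs $ij$, including those with $i=j$, {\em plain}. The grey pairs form a $K_{r+1}$-free graph. By Tur\'an's theorem any $t'$ indices span at most $Dt'$ grey pairs, where $D=\lceil(1-1/r)t/2\rceil$. By Hall's theorem the grey pairs can be oriented so that every outdegree is at most $D$.

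A pair of vertices from $V_i$ and $V_j$ is {\em unusual} if it is a non-edge and $ij$ is dense, or if it is an edge and $ij$ is plain. The number of unusual pairs is at most $\delta n^2/2+\eps n^2+n^2/(2t)\le2\delta n^2$. Let $U_0$ consist of $V_0$ and of the vertices lying in more than $\sqrt\delta\,n$ unusual pairs. Then $|U_0|\le5\sqrt\delta\,n$. Put $q=\lceil\delta^{-1/4}\rceil$, and distribute each $V_j\setminus U_0$ as evenly as possible among $q$ sets $U_1,\dots,U_q$.

Each of $U_0,\dots,U_q$ has $O(\delta^{1/4}n)$ vertices. Apply Lemma~\ref{l:halving} to each of them with $s=\lfloor(\log n)/2\rfloor$ and $P=2^s$, and merge the layers. This covers the non-edges inside these sets by $O(\delta^{1/4}n/\log n)$ layers.

\medskip
The remaining non-edges are covered in phases $a=0,1,\dots,q$. Phase $a$ is one application of Lemma~\ref{l:sched} with blocks inside $U_a$. We first divide $U_a$ into {\em cells} and say which vertices {\em read} them.
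\begin{itemize}
\item In phase $0$ the only cell is $U_0$. Every vertex outside $U_0$ reads it with parameter $p=1/2$.
\item In phase $a\ge1$ the cells are the sets $U_a\cap V_j$. A vertex of $V_i\setminus(U_0\cup U_a)$ reads $U_a\cap V_j$ unless $ij$ is grey and oriented towards $i$. The parameter is $p=1/2$, $\delta$ or $1-\delta$ according as $ij$ is grey, dense or plain.
\end{itemize}
Of any two vertices in different sets $U_a$, at least one reads the cell of the other.

Suppose that $v$ reads the cell of $u$ with parameter $p$. The {\em price} of $u$ for $v$ is $\log(1/p)$ if $uv$ is a non-edge, and $\log(1/(1-p))$ if it is an edge. For $p=1/2$ the price is $1$. Otherwise it is $\log(1/\delta)$ for an unusual pair and $\log(1/(1-\delta))\le2\delta$ for any other pair. Let $M_a$ be the largest total price paid by one vertex in phase $a$. Then $M_0\le5\sqrt\delta\,n$, and for $a\ge1$
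\[ M_a\le D\left(\frac n{tq}+1\right)+2\delta n+\sqrt\delta\,n\log\frac1\delta. \]
Consequently
\begin{equation}\label{eq:price}
 \sum_{a=0}^qM_a\le\left(1-\frac1r+O\Bigl(\delta^{1/4}\log\frac1\delta\Bigr)\right)\frac n2.
\end{equation}

Fix a phase $a$. Cut each cell into $b$-blocks and order each block linearly. Put $h=(1-\delta)\log n$. A vertex $v$ divides each block that it reads into consecutive intervals, always taking the longest next interval of total price at most $h$. For each interval $I$ it requests the set $X$ of its non-neighbors in $I$, provided $X\ne\emptyset$. Serving these requests covers all non-edges between $v$ and the cells it reads.

Every interval except the last one in its block has price greater than $h-\log(1/\delta)$. The vertex $v$ has non-neighbors in at most $n/b+tR$ blocks. So it makes at most
\[ d=\frac{M_a}{h-\log(1/\delta)}+\frac nb+tR \]
requests. A block receives at most $w=bn$ requests. A set $X$ requested in the interval $I$ with parameter $p$ satisfies
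\[ p^{|X|}(1-p)^{|I\setminus X|}\ge2^{-h}. \]
For fixed $I$ and $p$ the left side sums to $1$ over all $X\subseteq I$. Hence at most $P=3b^2n^{1-\delta}$ different subsets of a block are requested. By Lemma~\ref{l:sched} with $L=b^2$, the number of layers in phase $a$ is at most
\[ d+\frac nb+PR\log(bn)=\frac{M_a}{(1-\delta)\log n}+o\left(\frac n{\log n}\right). \]
Sum over the phases using~\eqref{eq:price}, add the layers inside the sets $U_a$, and apply~\eqref{eq:layers}. Since $\delta$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:her}]
Part (i) follows from~\eqref{eq:layers} and $\fKn(K_{n-1}\cup K_1)\ge n-1$. So suppose that $K_{m+1}\cup K_1\notin\cP$ for some $m\ge1$. By~\eqref{eq:rich} every graph in $\cP$ is $((L+m)^m,L)$-rich for every $L$. Thus Lemma~\ref{l:sharp} gives the upper bound in (ii). The lower bound is~\eqref{eq:count}.

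Now let $r=1$. A set $S$ of vertices is {\em shattered} if each of its subsets is the neighborhood in $S$ of some vertex. We claim that shattered sets in the graphs of $\cP$ have bounded size. Take $\eps$ and $n_0$ from Lemma~\ref{l:ABBM} with $\delta=1/3$ and $\ell$ as above. Fix a bipartite graph on $N+N$ vertices, $N\ge n_0$, which is $\eps$-regular with density in $[1/3,2/3]$; a large random one will do. Suppose that $S$ is shattered and $|S|\ge2N$, and choose $U\subseteq S$ of size $N$. Every subset of $U$ is the neighborhood in $U$ of at least $2^N\ge2N$ vertices. So we can pick $N$ distinct vertices outside $U$ whose edges to $U$ form the fixed bipartite graph. This is impossible in $\cP$, and the claim follows.

By the Sauer--Shelah lemma there are at most $(s+1)^{2N}$ neighborhoods in a set of size at most $s$. Apply Lemma~\ref{l:halving} with $s=\lfloor n^{1/(4N+2m)}\rfloor$. Then $PR=O(\sqrt n)$, and (iii) follows.
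\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:hermin}]
Let $b=\lceil\log^2n\rceil$. Delete cliques of size $b^2$ from $G\in\cP_n$ until the remaining graph $G'$ has none. Since $\cP$ omits some graph, a theorem of Erd\H os and Hajnal~\cite{EH} gives a $c>0$ such that every $N$-vertex member of $\cP$ has a clique or an independent set of size at least $2^{c\sqrt{\log N}}$. Hence $G'$ is $(R,b^2)$-rich with $R=2^{O((\log\log n)^2)}=n^{o(1)}$. By Lemma~\ref{l:clique} and~\eqref{eq:chain} we have $\rmin(G)\le\fPra(G')+n/b^2$, and Lemma~\ref{l:sharp} applies.
\end{proof}

\section{On the number of $r$-partite graphs with difference representations}

The lower bounds for the three difference parameters come from the following count.

\begin{lemma}\label{l:count}
Fix $r\ge2$ and $\gamma>0$, and partition $[n]$ into $r$ parts. Among the graphs in which these parts are independent, at most $2^{(\gamma+o(1))n^2}$ satisfy
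\[ \min\{\rmin(G),\ravg(G),\rmax(G)\}\le\gamma n/\log n. \]
\end{lemma}

The first step of the proof adapts the chain argument of F\"uredi and Kantor~\cite{FK} for bipartite graphs. The second step encodes a representation economically enough to give the exact constant.

\subsection{Reducing the ground set}

Let $(A_v)$ be a representation of one of the three kinds, with $k\le\gamma n/\log n$. Relabel the vertices so that the parts are intervals and $|A_v|$ is nondecreasing on each part. There are only $2^{o(n^2)}$ choices for the kind, for $k$ and for the relabeling, so we regard them as fixed. As the parts are independent, in all three cases
\begin{equation}\label{eq:part}
 |A_u\setminus A_v|<k\quad\text{whenever $u<v$ lie in the same part.}
\end{equation}

The graph is determined by the numbers $\min\{|A_u\setminus A_v|,2k\}$. Delete elements from the ground set as long as this changes none of these numbers. Property~\eqref{eq:part} survives, and at the end every element lies in some difference $A_u\setminus A_v$ of size at most $2k$.

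View an element $x$ as a $0$-$1$ word, with $x(v)=1$ if and only if $x\in A_v$, and put $x(0)=0$. A position $i\ge1$ with $x(i)\ne x(i-1)$ is a {\em jump}. It is a {\em rise} if $x(i)=1$ and a {\em fall} otherwise. By~\eqref{eq:part} all words together have at most $kn$ falls with $i-1$ and $i$ in the same part. So all but at most $kn$ elements are nondecreasing on every part; call these elements {\em monotone}.

Fix $u$ and let $v$ run through one part. Restricted to the monotone elements, the sets $A_u\setminus A_v$ form a chain. Hence those with $|A_u\setminus A_v|\le2k$ together contain at most $2k$ monotone elements. It follows that the ground set has at most $(2r+1)kn$ elements. A word with $y$ falls inside the parts has at most $2(y+r)$ jumps. So the total number of jumps is at most
\[ J=2kn+2r(2r+1)kn=O(n^2/\log n). \]

\subsection{Counting the reduced representations}

Put $h=\lceil\sqrt{\log n}\,\rceil$. An element is {\em light} if it has at most $h$ jumps, and {\em heavy} otherwise. The matrix $\sum_xxx^{\mathsf T}$ has entries $|A_u\cap A_v|$, so it determines all numbers $|A_u\setminus A_v|$ and hence the graph. We count the contributions of the two kinds of elements separately.

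Let $x'(i)=x(i)-x(i-1)$. The contribution of the light elements can be recovered by partial summation from the integer matrix $\sum_{x\text{ light}}x'(x')^{\mathsf T}$. The absolute values of the entries of this matrix add up to at most $hJ=o(n^2)$. So there are at most $\binom{2n^2+hJ}{hJ}=2^{o(n^2)}$ possibilities for it.

There are $N\le J/h$ heavy elements. Concatenate their words into a single word $z$ of length $Nn$, and put $z(0)=0$. This word has at most $J+N\le2J$ jumps. It consists of $rN$ segments, one for each heavy element and part. For every $\ell\ge1$,
\begin{equation}\label{eq:lag}
 |\{i:z(i)=1,\ z(i+\ell)=0\}|\le kn+rN\ell.
\end{equation}
Indeed, by~\eqref{eq:part} at most $kn$ of these pairs $(i,i+\ell)$ lie within one segment, and at most $rN\ell$ pairs cross the end of a segment.

Divide the jumps of $z$ into {\em clusters}, putting two consecutive jumps in the same cluster when their distance is at most $h$.

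\begin{cl}\label{cl:clusters}
The number of clusters is at most $kn+kn/h+2rN+2$.
\end{cl}

\begin{proof}
Rises and falls alternate. A cluster of even size contains a fall. The clusters of odd size begin alternately with a rise and with a fall. One that begins with a fall contains at least two falls, unless it consists of a single fall. Therefore the number of clusters is at most $y_1+y_2+1$, where $y_1$ is the number of falls and $y_2$ is the number of falls forming a cluster by themselves.

By~\eqref{eq:lag} with $\ell=1$ we have $y_1\le kn+rN$. A fall counted by $y_2$ separates $h$ ones from $h$ zeros, unless it is the last jump of $z$. It thus accounts for $h$ positions in~\eqref{eq:lag} with $\ell=h$, and different falls account for different positions. So $y_2\le kn/h+rN+1$.
\end{proof}

Since $N\le J/h=o(n^2/\log n)$, we can choose an integer $c=(\gamma+o(1))n^2/\log n$, independent of the representation, which is at least $N$ and at least the bound in Claim~\ref{cl:clusters}. To specify $z$, we give $N$ and the first jump of every cluster, and for each jump in turn we either give the distance to the next jump in its cluster or say that the cluster ends. The number of possibilities is at most
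\[ (J+1)\left(\sum_{i\le c}\binom{cn}i\right)(h+1)^{2J}\le(J+1)(en)^c(h+1)^{2J}=2^{(\gamma+o(1))n^2}. \]
This completes the proof of Lemma~\ref{l:count}. \qed

\subsection{Proofs of the lower bounds}

A balanced partition of $[n]$ into $r$ parts supports at least $2^{(1-1/r)\binom n2}$ $r$-partite graphs. Apply Lemma~\ref{l:count} with any $\gamma<(1-1/r)/2$. For fixed $r\ge2$ we find that almost all of these graphs satisfy
\[ \rmin(G),\ \ravg(G),\ \rmax(G)\ \ge\ \left(1-\frac1r-o(1)\right)\frac n{2\log n}. \]
This gives the case of equality in Theorem~\ref{th:hermin} (for $r=1$ there is nothing to prove). As $r$ is arbitrary, it also gives the lower bound in Theorem~\ref{th:min}.

If $F$ has chromatic number $r+1\ge3$, then the $F$-free graphs form a hereditary class with bounded clique number and with coloring number $r$, and this class contains all $r$-partite graphs. So Corollary~\ref{co:ES} follows from the last display, \eqref{eq:chain} and Theorem~\ref{th:her}(ii). \qed

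\section{Maximum and average difference representations}\label{s:maxavg}

Lemma~\ref{l:clique} has no analogue for $\ravg$ and $\rmax$. The reason is the classical negative type inequality for the Hamming distance.

\begin{cl}\label{cl:linear}
If $G$ is the disjoint union of two cliques of size $m$, then $\ravg(G)\ge m/2$ and $\rmax(G)\ge m$.
\end{cl}

\begin{proof}
For any sets $(A_v: v\in V(G))$, summing over unordered pairs of distinct vertices, we have
\begin{equation}\label{eq:neg}
 \sum_{uv\in E(G)}|A_u\bigtriangleup A_v|\le\sum_{uv\notin E(G)}|A_u\bigtriangleup A_v|.
\end{equation}
Indeed, an element lying in $i$ sets of one clique and $j$ sets of the other contributes $i(m-i)+j(m-j)$ to the left side, and $(i-j)^2$ more than that to the right side. For a $k$-average-difference representation \eqref{eq:neg} gives $m(m-1)\cdot2k\le m^2(2k-1)$, that is, $2k\ge m$.

Given a $k$-max-difference representation, take new elements $y_1,y_2,\dots$ and put $A^*_v=A_v\cup\{y_i:i\le|A_v|\}$. Then
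\[ |A^*_u\bigtriangleup A^*_v|=2\max\{|A_u\setminus A_v|,|A_v\setminus A_u|\}. \]
Applying~\eqref{eq:neg} to these sets gives $m(m-1)k\le m^2(k-1)$, that is, $k\ge m$.
\end{proof}

\section{Conclusion}

The maximum on $\Gn$ is now known up to a constant factor for all five parameters in~\eqref{eq:chain}. It has order $n/\log n$ for $\rmin$, and order $n$ for the other four by Claim~\ref{cl:linear} and~\eqref{eq:layers}. On bipartite graphs with $n+n$ vertices, Corollary~\ref{co:ES} shows that both the maximum and the typical value of all five are $(1/2+o(1))n/\log n$. This answers every case of the $o(n)$ question in~\cite{FK}.

We have not determined the leading constant in Theorem~\ref{th:min}. By Theorem~\ref{th:hermin}, large graphs exceeding the constant $1/2$ would have to contain every fixed graph as an induced subgraph.

\begin{prob}
Does every $G\in\Gn$ satisfy $\rmin(G)\le(1/2+o(1))\,n/\log n$?
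\end{prob}

\end{document}
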